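\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\indeg}{\operatorname{indeg}}
\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathbb R}

\title{The refined Morris identity from the divergence theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Morris constant term identity computes the volumes of a family of flow polytopes that includes the Chan--Robbins--Yuen polytope. Morales and Shi refined it to a product formula for certain sums of volumes. We give a short geometric proof of their formula for all values of the parameters. The recurrence behind it says that a piecewise linear vector field has total flux zero. The argument uses no symmetry of the graph, and the two coefficients of the recurrence arise as numbers of edges. We also prove the Morris identity itself and both interpretations of the refinement. The only outside tools are the divergence theorem for polytopes and Dirichlet's integral.
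\end{abstract}

\maketitle

\section{Introduction}

\subsection{Foreword}
Volumes of flow polytopes can be written both as numbers of integer flows and as constant terms of rational functions. For a few graphs they are also given by product formulas. The best known case is the complete graph, where Chan, Robbins and Yuen \cite{CRY} conjectured, and Zeilberger \cite{Z} proved, that the volume is a product of Catalan numbers.

In this paper a \emph{graph} has vertices $0,1,\ldots,n+1$ and edges $(i,j)$ directed from $i$ to $j$, where $i<j$. Parallel edges are allowed, and the vertices in $[n]=\{1,\ldots,n\}$ are called \emph{inner}. The \emph{flow polytope} $\F_G$ consists of the nonnegative flows on $G$ that carry one unit from $0$ to $n+1$, and $\vol$ denotes normalized volume. The \emph{Kostant partition function} $K_G(a_1,\ldots,a_n)$ counts the nonnegative integer flows for which outflow minus inflow is $0$ at vertex $0$ and $a_i$ at each inner vertex $i$. The two notions are linked as follows.

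\begin{theorem}[Postnikov--Stanley, unpublished; Baldoni--Vergne \cite{BVkpf}]\label{thm:vol}
If $0$ is the only source of $G$ and $n+1$ is the only sink, then
\[
\vol\F_G=K_G(d_1,\ldots,d_n),\qquad d_i=\indeg_G(i)-1.
\]
\end{theorem}

From now on $n,a,b\geq1$ and $c\geq0$ are integers. Put
\[
F:=\prod_{i=1}^n x_i^{1-a}(1-x_i)^{-b}\prod_{1\leq i<j\leq n}(x_j-x_i)^{-c},
\qquad M_n(a,b,c):=\CT_xF,
\]
where $\CT_x=\CT_{x_n}\cdots\CT_{x_1}$. Zeilberger obtained the Catalan product from the following evaluation.

\begin{theorem}[Morris \cite{Morris}, in the form of Zeilberger \cite{Z}]\label{thm:morris}
We have
\[
M_n(a,b,c)=\prod_{j=0}^{n-1}
\frac{\Gamma(a+b-1+(n-1+j)\frac c2)\,\Gamma(1+\frac c2)}
{\Gamma(a+j\frac c2)\,\Gamma(b+j\frac c2)\,\Gamma(1+(j+1)\frac c2)}.
\]
\end{theorem}

Corteel, Kim and M\'esz\'aros \cite{CKM} identified $M_n(a,b,c)$ with the volume of the flow polytope of a graph $k_{n+2}^{a,b,c}$. This graph has $a$ edges $(0,i)$ and $b$ edges $(i,n+1)$ for each inner vertex $i$, and $c$ edges between any two inner vertices.

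\subsection{The Morales--Shi refinement of \texorpdfstring{$M_n(a,b,c)$}{Mn(a,b,c)}}
For $0\leq k\leq n$, Morales and Shi \cite{MS} introduced
\[
\Psi_n(k,a,b,c):=\CT_x\,[t^k]\,F\prod_{i=1}^n\Bigl(1+t\frac{x_i}{1-x_i}\Bigr).
\]
Clearly $\Psi_n(0,a,b,c)=M_n(a,b,c)$, and setting $t=1$ shows that the sum over all $k$ is $M_n(a,b+1,c)$. For $S\subseteq[n]$, form $k_{n+2}^{a,b,c}(S)$ from $k_{n+2}^{a,b,c}$ by trading one edge $(0,i)$ for a new edge $(i,n+1)$ at every $i\in S$, and then adjoining $n$ edges $(0,n+1)$. Their main results, which extend work of Zeilberger \cite{Z} and M\'esz\'aros \cite{M} on the case $a=b=c=1$, are two interpretations and a product formula.

\begin{theorem}[{Morales--Shi \cite[Thm.~1.6]{MS}}]\label{thm:interp}
For $0\leq k\leq n$, each of the following equals $\Psi_n(k,a,b,c)$:
\begin{itemize}
\item[(i)] the sum of $K_{k_{n+2}^{a,b,c}}(a_1,\ldots,a_n)$ over all integers $a_i\leq a-1+c(i-1)$ for which exactly $k$ of these $n$ inequalities are strict;
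\item[(ii)] the sum of $\vol\F_{k_{n+2}^{a,b,c}(S)}$ over all $S\subseteq[n]$ of size $k$.
\end{itemize}
Up to integral equivalence, the polytopes in \textup{(ii)} have disjoint interiors.
\end{theorem}

\begin{theorem}[{Morales--Shi \cite[Thm.~1.8]{MS}}]\label{thm:product}
For $0\leq k\leq n$,
\[
\Psi_n(k,a,b,c)=\binom nk M_n(a,b,c)\prod_{j=1}^k\frac{a-1+(n-j)\frac c2}{b+(j-1)\frac c2}.
\]
\end{theorem}

The substance of Theorem~\ref{thm:product} is the recurrence, for $1\leq k\leq n$,
\begin{equation}\label{eq:key}
\left(kb+\binom k2c\right)\Psi_n(k,a,b,c)
=\left((n-k+1)(a-1)+\binom{n-k+1}2c\right)\Psi_n(k-1,a,b,c).\tag{$\star$}
\end{equation}
Morales and Shi prove it by Aomoto's method \cite{A}, as adapted to constant terms by Baldoni and Vergne \cite{BV} and simplified by Xin \cite[\S3-5]{X}. One differentiates a modified integrand, sums over the symmetric group with or without signs according to the parity of $c$, and collapses the result with two identities of rational functions. Morales and Shi noticed that the coefficients in \eqref{eq:key} seem to count edges, and they asked for a combinatorial proof \cite[\S7.2]{MS}. Shyntas \cite{S} recently gave one for $a=b=c=1$, by labelling the units of integer flows and cancelling the labelled units through several bijections.

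\subsection{A balance relation for general graphs}
We obtain \eqref{eq:key} from a more general relation, whose proof needs neither rational functions nor bijections. Let $H$ be a graph in which every inner vertex has an outgoing edge. For a set $A$ of vertices, let $m(A)$ be the number of edges of $H$ with both ends in $A$. Each $S\subseteq[n]$ splits the vertices into
\[
S^+:=S\cup\{n+1\}\qquad\text{and}\qquad S^-:=\{0\}\cup([n]\setminus S).
\]
Let $H_S$ be $H$ together with $n+1$ new edges: $(i,n+1)$ for $i\in S$, $(0,i)$ for $i\in[n]\setminus S$, and $(0,n+1)$.

\begin{theorem}[Balance relation]\label{thm:balance}
For $1\leq k\leq n$, with $S$ and $T$ running over subsets of $[n]$,
\[
\sum_{|S|=k}m(S^+)\vol\F_{H_S}=\sum_{|T|=k-1}m(T^-)\vol\F_{H_T}.
\]
\end{theorem}

The idea is to place all these polytopes side by side in one space. In those on the left we expand the flow on the edges inside $S^+$, and in those on the right we shrink the flow on the edges inside $T^-$. Whatever leaves one polytope enters another, so the total rates of expansion and contraction agree.

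\subsection{Outline}
Section~\ref{sec:bg} fixes notation and proves Theorem~\ref{thm:vol}, so that the passage from constant terms to volumes is also self-contained. Section~\ref{sec:balance} proves Theorem~\ref{thm:balance}. Section~\ref{sec:psi} deduces Theorems~\ref{thm:interp}, \ref{thm:product} and \ref{thm:morris}, in that order, and Section~\ref{sec:remarks} contains final remarks.

\section{Background and Notation}\label{sec:bg}

\subsection{Flow polytopes and their volumes}
For a graph $G$ and $f\in\R^{E(G)}$, the \emph{excess} of $f$ at the vertex $i$ is the linear form
\[
s_i(f):=\sum_{e\text{ into }i}f_e-\sum_{e\text{ out of }i}f_e.
\]
Thus $\F_G=\{f\geq0: s_1=\cdots=s_n=0,\ s_{n+1}=1\}$. Its expected dimension is $D=|E(G)|-n-1$, and $\vol\F_G$ is $D!$ times its $D$-dimensional volume relative to the lattice of integer flows. A polytope of smaller dimension has volume $0$; this occurs in Theorem~\ref{thm:interp}(ii) when $a=1$. An \emph{integral equivalence} is an affine bijection of polytopes that matches the integer points of their affine spans. It preserves $\vol$.

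\subsection{Kostant partition functions}
Expanding one geometric series for each edge, with $x_{n+1}=1$, gives
\begin{equation}\label{eq:kostant}
K_G(a_1,\ldots,a_n)=\CT_x\prod_{i=1}^n x_i^{-a_i}\prod_{(i,j)\in E(G),\ i\geq1}(1-x_i/x_j)^{-1}.
\end{equation}
The next proof removes one vertex at a time, as the Postnikov--Stanley subdivision does (see \cite{MM}), but it integrates instead of subdividing. It uses Dirichlet's integral: for integers $g_1,\ldots,g_p\geq0$,
\begin{equation}\label{eq:dirichlet}
\int_{\substack{y_1+\cdots+y_p=u\\ y_1,\ldots,y_p\geq0}}\ \prod_{l=1}^p\frac{y_l^{g_l}}{g_l!}\,dy_1\cdots dy_{p-1}=\frac{u^r}{r!},
\qquad r=g_1+\cdots+g_p+p-1.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:vol}]
Since $\int_0^\infty u^D\exp(-u)\,du=D!$, the number $\vol\F_G$ is the integral of $\exp(-s_{n+1})$ over the cone $\{f\geq0:s_1=\cdots=s_n=0\}$. Omitting one incoming edge at each inner vertex gives lattice coordinates on this cone.

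For $j=1,\ldots,n$ in turn, integrate over the edges into $j$. Their values range over the simplex on which they add up to the outflow $u$ of $j$. By \eqref{eq:dirichlet} and the multinomial theorem, this step acts on monomials by
\[
\prod_{e\text{ into }j}\frac{f_e^{g_e}}{g_e!}\ \longmapsto\ \frac{u^r}{r!}=\sum\ \prod_{e\text{ out of }j}\frac{f_e^{g_e}}{g_e!},
\qquad r=d_j+\sum_{e\text{ into }j}g_e,
\]
where the sum is over all nonnegative integers $g_e$ with total $r$ on the edges out of $j$. The edges out of $0$ start with exponent $0$. After $n$ steps we therefore have one monomial, in the edges into $n+1$, for each integer flow $g$ counted by $K_G(d_1,\ldots,d_n)$. Each monomial contributes $1$, because $\int_0^\infty\frac{y^r}{r!}\exp(-y)\,dy=1$ for every $r\geq0$.
\end{proof}

\section{A geometric proof of Theorem~\ref{thm:balance}}\label{sec:balance}

Let $E=E(H)$. For $S\subseteq[n]$, let $h_S:=\sum_{i\in S^+}s_i$ be the net flow from $S^-$ to $S^+$. It involves only the edges with one end in each of these sets. Define the \emph{cell}
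\[
P_S:=\bigl\{f\in\R^E:\ f\geq0,\quad h_S(f)\leq1,\quad s_i(f)\geq0\text{ for }i\in S,\quad s_i(f)\leq0\text{ for }i\in[n]\setminus S\bigr\}.
\]

\begin{lemma}\label{lem:cells}
Restriction to $E$ is an integral equivalence $\F_{H_S}\to P_S$, and the cells have disjoint interiors. If $P_S$ has full dimension, then each of its facets either lies in one of the hyperplanes $f_e=0$, $h_S=1$, or else lies in $s_i=0$ for a unique $i\in[n]$ and is also a facet of the full-dimensional cell $P_{S\triangle\{i\}}$.
\end{lemma}

\begin{proof}
The new edges of $H_S$ must carry the values $\pm s_i(f)$ and $1-h_S(f)$, and the inequalities of $P_S$ say that these are nonnegative. This gives the equivalence. Every inner vertex has a path to $n+1$, so the forms $s_1,\ldots,s_n$ are linearly independent. They therefore define $n$ distinct hyperplanes, and any two cells lie on opposite sides of one of them.

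At a relative interior point of a facet that lies in none of $f_e=0$, $h_S=1$, exactly one $s_i$ with $i\in[n]$ vanishes and all the other inequalities are strict. The cells $P_S$ and $P_{S\triangle\{i\}}$ have the same intersection with $s_i=0$, and near this point they fill its two sides.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:balance}]
For a set $A$ of vertices, let $f|_A\in\R^E$ agree with $f$ on the edges with both ends in $A$ and vanish on the others. The vector field $f\mapsto f|_A$ has constant divergence $m(A)$. Consider the fields
\[
X_S(f)=f|_{S^+}\ \text{ on }P_S\text{ for }|S|=k,
\qquad
X_T(f)=-f|_{T^-}\ \text{ on }P_T\text{ for }|T|=k-1,
\]
ignoring the cells of volume $0$. By the divergence theorem, the left side of the relation minus the right side is $|E|!$ times the total outward flux of these fields. We show that this flux is zero.

Each field is tangent to $f_e=0$, since its $e$-coordinate is $0$ or $\pm f_e$. It is tangent to the hyperplane $h_S=1$ or $h_T=1$ of its cell, since it vanishes on the edges that cross the corresponding cut. Moreover, $X_S$ is tangent to $s_i=0$ for $i\notin S$, and $X_T$ is tangent to $s_i=0$ for $i\in T$, since the field then vanishes on every edge at $i$.

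By Lemma~\ref{lem:cells}, each remaining facet lies in some $s_i=0$ and is shared by two cells $P_S$ and $P_T$ with $S=T\cup\{i\}$. The sets $S^+$ and $T^-$ cover all vertices and meet only in $i$, so every edge at $i$ lies inside exactly one of them. Hence on this facet
\begin{equation}\label{eq:flux}
s_i(X_S(f))-s_i(X_T(f))=s_i(f|_{S^+})+s_i(f|_{T^-})=s_i(f)=0.
\end{equation}
So the two fields have the same normal component. The outward normals of the two cells are opposite, and the two fluxes cancel.
\end{proof}

\begin{example}\label{ex:path}
Let $H$ be the path $0\to1\to2$ with edge values $u$ and $v$. The cells are the triangles $P_{\{1\}}=\{0\leq v\leq u\leq1\}$ and $P_\varnothing=\{0\leq u\leq v\leq1\}$, and the fields are $(0,v)$ and $(-u,0)$. See Figure~\ref{fig:square}. For the path $0\to1\to2\to3$, the cells $P_\varnothing$, $P_{\{1\}}$, $P_{\{2\}}$ have volumes $1,1,2$, and the relation for $k=1$ reads $0\cdot1+1\cdot2=2\cdot1$.
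\end{example}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=3]
\fill[gray!15] (0,0)--(1,0)--(1,1)--cycle;
\draw (0,0) rectangle (1,1);
\draw[thick] (0,0)--(1,1);
\foreach \s/\t in {0.45/0.2,0.65/0.2,0.85/0.2,0.65/0.4,0.85/0.4,0.85/0.6}{
  \draw[->] (\s,\t)--(\s,{1.35*\t});
  \draw[->] ({1.35*\t},\s)--(\t,\s);}
\node[right] at (1,0.4) {$P_{\{1\}}$};
\node[above] at (0.4,1) {$P_\varnothing$};
\node[below] at (0.5,0) {$u$};
\node[left] at (0,0.5) {$v$};
\end{tikzpicture}
\caption{The first graph of Example~\ref{ex:path}. Only the diagonal carries flux.}
\label{fig:square}
\end{figure}

\section{The refinement of \texorpdfstring{$M_n(a,b,c)$}{Mn(a,b,c)}}\label{sec:psi}

In this section $H$ is the graph $k_{n+2}^{a-1,b,c}$ with $n-1$ edges $(0,n+1)$ adjoined. Then $H_S=k_{n+2}^{a,b,c}(S)$ for every $S\subseteq[n]$. Since $b\geq1$, every inner vertex of $H$ has an outgoing edge.

\subsection{Interpretations of \texorpdfstring{$\Psi_n(k,a,b,c)$}{Psi}}
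As in \cite{MS}, both interpretations come from \eqref{eq:kostant} and Theorem~\ref{thm:vol}.

\begin{proof}[Proof of Theorem~\ref{thm:interp}]
By definition,
\[
\Psi_n(k,a,b,c)=\sum_{|S|=k}\CT_x\,F\prod_{i\in S}\frac{x_i}{1-x_i}.
\]
Writing $x_j-x_i=x_j(1-x_i/x_j)$ shows that $F$ is the product in \eqref{eq:kostant} for $G=k_{n+2}^{a,b,c}$ and $a_i=a-1+c(i-1)=\indeg_G(i)-1$. Expanding $x_i/(1-x_i)=x_i+x_i^2+\cdots$ gives (i).

For (ii), read the factor $x_i$ as lowering the indegree of $i$ by one, and the factor $1/(1-x_i)$ as a new edge $(i,n+1)$. The term indexed by $S$ becomes $K_{H_S}(d_1,\ldots,d_n)$ with $d_i=\indeg_{H_S}(i)-1$. If every inner vertex of $H_S$ has an incoming edge, this is $\vol\F_{H_S}$ by Theorem~\ref{thm:vol}. Otherwise some $i\in S$ has no incoming edge, and both numbers vanish: no flow has outflow $d_i=-1$ at $i$, and $s_i\geq0$ confines $P_S$ to a coordinate hyperplane. The claim about interiors is part of Lemma~\ref{lem:cells}.
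\end{proof}

\subsection{Closed formulas for \texorpdfstring{$\Psi_n(k,a,b,c)$ and $M_n(a,b,c)$}{Psi and M}}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
For $|S|=k\geq1$ and $|T|=k-1$, the edge counts in $H$ are
\[
m(S^+)=kb+\binom k2c,\qquad m(T^-)=(n-k+1)(a-1)+\binom{n-k+1}2c.
\]
So Theorems~\ref{thm:balance} and \ref{thm:interp}(ii) give \eqref{eq:key}, that is,
\[
\Psi_n(k,a,b,c)=\frac{n-k+1}{k}\cdot\frac{a-1+(n-k)\frac c2}{b+(k-1)\frac c2}\,\Psi_n(k-1,a,b,c).
\]
Iterate down to $\Psi_n(0,a,b,c)=M_n(a,b,c)$.
\end{proof}

The case $k=n$ now evaluates $M_n(a,b,c)$. We use the two reductions found in \cite{BV,X,MS}, which lower $a$ and then $n$.

\begin{proof}[Proof of Theorem~\ref{thm:morris}]
Put $\gamma=c/2$. For $a\geq2$, the definition gives $\Psi_n(n,a,b,c)=M_n(a-1,b+1,c)$. By Theorem~\ref{thm:product} and $\Gamma(z+1)=z\Gamma(z)$, the number
\[
M_n(a,b,c)\prod_{j=0}^{n-1}\Gamma(a+j\gamma)\Gamma(b+j\gamma)
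\]
is therefore unchanged by $(a,b)\mapsto(a-1,b+1)$. It depends on $a$ and $b$ only through $p=a+b-1$, and we call it $N_n(p)$.

When $a=1$, the function $F$ has no pole at $x_1=0$, so $\CT_{x_1}$ just sets $x_1=0$. This gives $M_n(1,p,c)=M_{n-1}(c+1,p,c)$, with the convention $M_0=N_0=1$. Equivalently,
\[
N_n(p)=\frac{\Gamma(p+(n-1)\gamma)\,\Gamma(1+\gamma)}{\Gamma(1+n\gamma)}\,N_{n-1}(p+2\gamma).
\]
Iterating, we get
\[
N_n(p)=\prod_{j=0}^{n-1}\frac{\Gamma(p+(n-1+j)\gamma)\,\Gamma(1+\gamma)}{\Gamma(1+(j+1)\gamma)},
\]
which is the stated formula.
\end{proof}

\section{Final remarks}\label{sec:remarks}

\subsection{Relation to earlier proofs}
The recurrence \eqref{eq:key}, the polytopes $\F_{k_{n+2}^{a,b,c}(S)}$ and the suggestion to count edges all come from \cite{MS}, which builds on \cite{M}. There the polytopes are placed inside $\F_{k_{n+2}^{a,b+1,c}}$. One compares the values on a chosen edge $(0,i)$ and a chosen edge $(i,n+1)$, and reroutes the smaller value along a new edge $(0,n+1)$. The cells $P_S$ are the same pieces in different coordinates.

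The divergence theorem plays the role that integration by parts has in Aomoto's method \cite{A}, but it acts on the edge values instead of the variables $x_i$. Conservation of flow at a single vertex, which is the last equality in \eqref{eq:flux}, is also the starting point of Shyntas's double count \cite[Lemma~3.1]{S}. What we add is the vector field and Theorem~\ref{thm:balance}. With them, the single line \eqref{eq:flux} does the work of the cancellations in both earlier proofs.

\subsection{Volumes without constant terms}
Theorem~\ref{thm:vol} was needed only to translate constant terms into volumes. If $M_n$ and $\Psi_n$ are defined as volumes, the two reductions in the proof of Theorem~\ref{thm:morris} can be read off the graphs. The first is the equality $k_{n+2}^{a,b,c}([n])=k_{n+2}^{a-1,b+1,c}(\varnothing)$, and the second contracts the only edge into vertex $1$. Extra edges from source to sink do not matter, since each replaces the polytope by a lattice pyramid of height one over it. Thus Theorem~\ref{thm:balance} computes the volume of the Chan--Robbins--Yuen polytope with no triangulation, no count of integer flows and no constant term. Our proof is geometric, and it does not supply a bijection for \eqref{eq:key}. For $a=b=c=1$, such a bijection is given in \cite[\S5]{S}.

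\end{document}
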